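\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\ND}{\mathrm{ND}}
\newcommand{\LP}{\mathrm{L}}
\newcommand{\BP}{\mathrm{B}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gin}{\operatorname{Gin}}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[Lifting property and tailing Betti numbers]{A lifting property of general linear sections and tailing Betti numbers of arbitrary projective schemes}
\author{Claude}
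\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn and Han computed the tailing Betti numbers of a $3$-regular scheme with $\ND(1)$ property from the linear normality of its general linear sections, and suggested that $\ND(1)$ may be unnecessary. We determine exactly when such a formula holds, for every closed subscheme of $\PP^n$, in every column and every positive row of the Betti table, and in any characteristic. The formula is always an upper bound. In row $d$ it is attained at the codimension if and only if the scheme is $(d+1)$-regular and its general linear sections have a simple lifting property. For $d=2$ we make this geometric: a scheme whose top-dimensional components are generically reduced satisfies the formula if and only if it is $3$-regular and its `linear hull' is $2$-regular. Examples show that the suggestion of Ahn and Han is false, and that without their hypotheses no formula in the cohomology dimensions of general linear sections can exist.
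\end{abstract}

\keywords{graded Betti numbers, general linear sections, Koszul cycles, regularity}
\subjclass[2020]{Primary 14N05; Secondary 13D02}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, $R=k[x_0,\dots,x_n]$ and $V=R_1$. Let $X\subset\PP^n$ be a nonempty closed subscheme of codimension $e\ge1$, with saturated ideal $I_X$ and graded Betti numbers $\beta_{i,d}(X)=\dim_k\Tor_i^R(R/I_X,k)_{i+d}$. We fix a general flag of linear spaces $\Lambda^0\subset\Lambda^1\subset\dots\subset\Lambda^n=\PP^n$, put $X_\alpha=X\cap\Lambda^\alpha$, and write $\cI_{X_\alpha}$ for the ideal sheaf of $X_\alpha$ in $\Lambda^\alpha$. Following \cite{AH,AHK}, we say that $X$ has \emph{$\ND(\ell)$ property} if $H^0(\cI_{X_\alpha}(\ell))=0$ for all $\alpha\ge e$.

Ahn and Han \cite[Theorem 1.3]{AH} proved in characteristic zero that $\ND(1)$ implies $\beta_{i,1}(X)=0$ for $i>e$. If $X$ is moreover $3$-regular, they showed that the \emph{tailing Betti numbers} are
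\begin{equation}\label{AH}
\beta_{i,2}(X)=\sum_{\alpha=i}^n\binom{\alpha}{i}\,h^1(\cI_{X_\alpha}(1))\qquad(e\le i\le n).
\end{equation}
They also found a scheme without $\ND(1)$ which satisfies \eqref{AH}. They suspected that the Betti numbers of $I_X$ and of its generic initial ideal never differ by a cancellation beyond the codimension, and that \eqref{AH} might therefore hold for every $3$-regular scheme \cite[Example 3.4(b), Remark 3.5]{AH}.

The vanishing statement is a form of the $K_{p,1}$-theorem of Green \cite{G} and Nagel--Pitteloud \cite{NP}. Ahn, Han and Kwak \cite{AHK} extended it to a sharp bound on the first nontrivial strand of a scheme with $\ND(\ell)$, and Ha, Kwon, Lee and Park \cite{HKLP} proved that bound in all characteristics. For unmixed radical ideals, Caviglia and De Stefani \cite{CD} bound the quadratic strand in terms of the codimension alone. Our aim is to describe all schemes for which \eqref{AH}, or its analogue in another row, is valid.

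\medskip
\noindent{\bf Lifting property\quad} The two hypotheses behind \eqref{AH} are vanishing conditions on cohomology groups. We replace them by conditions on how linear forms act on cohomology groups.

\begin{Def}\label{def_LB}
Let $d\ge1$ and $0\le i\le n$.
\begin{itemize}
\item[(a)] $X$ has the \emph{lifting property} $\LP(d,i)$ if
\[V\cdot H^0(\cI_{X_\alpha}(d-1))\subset (I_X)_d|_{\Lambda^\alpha}\quad\text{for all }i\le\alpha\le n.\]
\item[(b)] $X$ has the \emph{Buchsbaum-type property} $\BP(d,i)$ if the multiplication map
\[V\otimes H^1(\cI_{X_\alpha}(d-1))\to H^1(\cI_{X_\alpha}(d))\]
is zero for all $i\le\alpha\le n$.
\end{itemize}
\end{Def}

Thus $\LP(d,i)$ allows equations of degree $d-1$ on the sections, provided that their multiples by linear forms lift to equations of $X$. Clearly $\ND(d-1)$ implies $\LP(d,e)$, and $(d+1)$-regularity implies $\BP(d,0)$.

\medskip
\noindent{\bf Main results\quad} These two properties are necessary as well as sufficient.

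\begin{Thm}[Theorem \ref{main}]\label{introA}
Let $X\subset\PP^n$ be any closed subscheme of codimension $e$. For all $d\ge1$ and $0\le i\le n$,
\begin{equation}\label{bound}
\beta_{i,d}(X)\le\sum_{\alpha=i}^n\binom{\alpha}{i}\,h^1(\cI_{X_\alpha}(d-1)),
\end{equation}
with equality if and only if $X$ satisfies $\LP(d,i)$ and $\BP(d,i)$. Moreover:
\begin{itemize}
\item[(a)] equality for one $i$ implies equality for all larger $i$;
\item[(b)] for $i=e$, equality holds if and only if $X$ is $(d+1)$-regular and satisfies $\LP(d,e)$;
\item[(c)] for $i<e$, equality holds if and only if $X$ is $d$-regular, in which case both sides vanish.
\end{itemize}
\end{Thm}

So $3$-regularity is a consequence of \eqref{AH}, and the range $i\ge e$ cannot be enlarged except trivially. The companion result for the first strand is Theorem \ref{strand}: if $(I_X)_{d-1}=0$, then
\[\beta_{i+1,d-1}(X)\le\sum_{\alpha=i}^n\binom{\alpha}{i}\,h^0(\cI_{X_\alpha}(d-1)),\]
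with equality exactly under $\LP(d,i)$. This extends the $K_{p,1}$-theorem of \cite{AH} and the bound of \cite{AHK,HKLP} to schemes without $\ND(d-1)$.

For $d=2$ the lifting property has a geometric meaning. Consider those reduced unions $T$ of top-dimensional components of $X$ which have $\ND(1)$ property inside their own span $\spn T$. The \emph{linear hull} $\widehat X$ is the union of $X$ with all these spans. For example, $\widehat X=\PP^n$ if $X$ is an algebraic set with $\ND(1)$.

\begin{Thm}[Proposition \ref{hull} and Corollary \ref{classif}]\label{introB}
Let $X\subset\PP^n$ be a closed subscheme of codimension $e$.
\begin{itemize}
\item[(a)] $\beta_{i,1}(X)=\beta_{i,1}(\widehat X)$ for all $i>e$.
\item[(b)] Suppose that the top-dimensional components of $X$ are generically reduced. Then \eqref{AH} holds if and only if $X$ is $3$-regular and $\widehat X$ is $2$-regular.
\item[(c)] An equidimensional algebraic set satisfies \eqref{AH} if and only if it is $3$-regular and can be written as $X^1\cup\dots\cup X^m$, where each $X^a$ is a union of components with $\ND(1)$ in its span, and the sequence $\spn{X^1},\dots,\spn{X^m}$ is linearly joined.
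\end{itemize}
\end{Thm}

The examples at the end of the paper mark the limits of these statements. Three general lines in $\PP^4$ are $3$-regular and violate \eqref{AH}, and cancellation occurs arbitrarily far beyond the codimension (Examples \ref{ex_lines} and \ref{ex_gin}). If either $\ND(1)$ or $3$-regularity is dropped, the numbers $h^j(\cI_{X_\alpha}(t))$ no longer determine $\beta_{e,2}(X)$, so no corrected formula in these numbers exists (Examples \ref{ex_lines} and \ref{ex_points}). The reducedness hypothesis in Theorem \ref{introB}(b) is needed (Example \ref{ex_ribbon}). Without it, and for $d\ge3$, we have the criterion of Theorem \ref{introA} but no geometric classification.

The closest earlier results without hypotheses on $X$ are due to Conca--Herzog--Hibi \cite{CHH} and, in graded form, to Murai--Singla \cite{MS}. They bound Betti numbers by generic annihilator numbers, describe equality through the Koszul homology of partial sequences, and prove rigidity statements of the same kind as Theorem \ref{introA}(a). The bare inequality \eqref{bound} can also be extracted from their bound, and we borrow their device of letting a general linear form vary. Our contribution is the description of the equality cases and their geometric classification.

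Section \ref{sec_review} collects facts on Koszul cycles. In Section \ref{sec_lift} we count linear Koszul cycles of an arbitrary coherent sheaf, and then study the first strand and the linear hull. Section \ref{sec_main} contains the proof of the main theorem, its consequences and the examples. Generic initial ideals are used only in Example \ref{ex_gin}.

\section{Koszul cycles and hyperplane sections: a brief review}\label{sec_review}

\noindent{\bf Convention\quad} We use the following notation and standard facts.
\begin{itemize}
\item (Restriction) For a coherent sheaf $\cF$ on $\PP^n$ we put $\cF_\alpha=\cF\otimes\cO_{\Lambda^\alpha}$, with $\Lambda^{-1}=\emptyset$. For a subspace $W\subset H^0(\cF(1))$, its image in $H^0(\cF_\alpha(1))$ is $W_\alpha$. For a hyperplane $H$ we likewise write $\cF_H$ and $W_H$.
\item (General flags) The equation of $\Lambda^{\alpha-1}$ in $\Lambda^\alpha$ is a nonzerodivisor on $\cF_\alpha$, and any given short exact sequence remains exact on $\Lambda^\alpha$. In particular $(\cI_X)_\alpha=\cI_{X_\alpha}$, and general linear sections commute with scheme-theoretic unions. By generic flatness and base change, the dimensions and ranks considered below are constant on a dense open set of flags.
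\item (Spans) $\spn X$ is the smallest linear space containing the scheme $X$. Linear spaces are \emph{independent} if their underlying vector spaces form a direct sum. An \emph{algebraic set} is a reduced closed subscheme.
\item (Bertini) General linear sections of an algebraic set are reduced, and those of an irreducible variety are irreducible as long as they have positive dimension \cite[Th\'eor\`eme 6.3]{J}. If $D$ is an irreducible variety of positive dimension and $H$ is a general hyperplane, then $\spn{D\cap H}=\spn D\cap H$, since $H^1(\cI_D)=0$.
\item (Linearly joined sequences) A sequence of linear spaces $L_1,\dots,L_m$ is \emph{linearly joined} if $(L_1\cup\dots\cup L_{a-1})\cap L_a=\spn{L_1\cup\dots\cup L_{a-1}}\cap L_a$ for all $a>1$. By \cite[Theorem 0.4]{EGHP}, the union of such a sequence is $2$-regular, and the components of any $2$-regular union of linear spaces can be ordered to form such a sequence.
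\item (Koszul cycles) Let $\partial$ be the Koszul differential. For $W\subset H^0(\cF(1))$ and $i\ge0$ we put
\[Z_i(\cF,W)=\ker\big(\partial:\wedge^iV\otimes W\to\wedge^{i-1}V\otimes H^0(\cF(2))\big),\]
and we write $Z_i(\cF)$ if $W=H^0(\cF(1))$. For a sheaf $\cF_\alpha$, these spaces are formed with the linear forms of $\Lambda^\alpha$ in place of $V$. Finally, we put
\[s_i(\cF)=\sum_{\alpha=i}^n\binom{\alpha}{i}h^0(\cF_\alpha).\]
\end{itemize}

In the next two lemmas, $y\in V$ is a nonzero linear form which is a nonzerodivisor on $\cF$, and $H=\{y=0\}$.

\begin{Lem}[{\cite[Lecture 14]{Mum}}]\label{mumford}
Let $m$ be an integer.
\begin{itemize}
\item[(a)] $\cF$ is $m$-regular if and only if $\cF_H$ is $m$-regular and $H^0(\cF(m))\to H^0(\cF_H(m))$ is surjective.
\item[(b)] If $\cF_H$ is $m$-regular, then $H^j(\cF(t))=0$ for $j\ge2$ and $t\ge m-j$, and $y:H^1(\cF(t-1))\to H^1(\cF(t))$ is surjective for $t\ge m-1$.
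\end{itemize}
\end{Lem}

The following is a version for cycles of the hyperplane section principle in Koszul cohomology (cf.\ \cite{G,NP}).

\begin{Lem}\label{restrict}
Write $V=ky\oplus V'$, and let $\rho:Z_i(\cF)\to Z_i(\cF_H)$ be the restriction map.
\begin{itemize}
\item[(a)] The map $c\mapsto\partial(y\wedge c)=yc-y\wedge\partial c$ is an isomorphism from $\wedge^iV'\otimes H^0(\cF)$ onto $\ker\rho$. In particular $\dim\ker\rho=\binom ni h^0(\cF)$.
\item[(b)] The image of $\rho$ consists of the cycles whose coefficients lift to $H^0(\cF(1))$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $z\in\wedge^iV\otimes H^0(\cF(1))$ as $z=a-y\wedge b$, with $a\in\wedge^iV'\otimes H^0(\cF(1))$ and $b\in\wedge^{i-1}V'\otimes H^0(\cF(1))$. Then $\partial z=(\partial a-yb)+y\wedge\partial b$. If $\partial a=yb$, then $y\,\partial b=0$, so $\partial b=0$. Hence $z$ is a cycle if and only if $\partial a=yb$, and in that case $\rho(z)=a|_H$.

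If $a|_H=0$, then $a=yc$ for a unique $c$, and $b=\partial c$. This gives (a). If $a$ is any lift of a cycle on $H$, then $\partial a$ vanishes on $H$, so $\partial a=yb$ for some $b$. This gives (b).
\end{proof}

\begin{Lem}\label{betti}
Let $A=R/I_X$, $d\ge1$ and $i\ge0$. Regard $A_d$ as a subspace of $H^0(\cO_X(d))$. Then
\begin{align*}
\beta_{i,d}(X)&=\dim Z_i(\cO_X(d-1),A_d)-\dim Z_i(\cO_{\PP^n}(d-1))+\dim Z_i(\cI_X(d-1)),\\
\beta_{i+1,d-1}(X)&=\dim Z_i(\cI_X(d-1))-\dim\partial\big(\wedge^{i+1}V\otimes(I_X)_{d-1}\big).
\end{align*}
\end{Lem}

\begin{proof}
Since $I_X$ is saturated, the Koszul cycles of $A$ in $\wedge^iV\otimes A_d$ form the space $Z_i(\cO_X(d-1),A_d)$. The Koszul complex of $R$ is exact in positive degree, so the boundaries are the image of $Z_i(\cO_{\PP^n}(d-1))\to\wedge^iV\otimes A_d$. The kernel of this map is $Z_i(\cI_X(d-1))$, which proves the first identity. The second is the Koszul description of $\Tor_i^R(I_X,k)_{i+d}\cong\Tor_{i+1}^R(A,k)_{i+d}$.
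\end{proof}

\section{Lifting property and structure of linear Koszul cycles}\label{sec_lift}

All our results rest on the following count. Allowing an arbitrary subspace $W$ makes the induction work, and lets us treat the properties $\LP$ and $\BP$ at the same time.

\begin{Prop}\label{key}
Let $\cF$ be a coherent sheaf on $\PP^n$, let $W\subset H^0(\cF(1))$ be a subspace, and let $i\ge0$. Then $\dim Z_i(\cF,W)\le s_i(\cF)$, with equality if and only if
\begin{equation}\label{cond}
V\cdot H^0(\cF_\alpha)\subset W_\alpha\quad\text{for all }i\le\alpha\le n.
\end{equation}
If $\dim Z_i(\cF)=s_i(\cF)$, then all restriction maps $Z_i(\cF_\alpha)\to Z_i(\cF_{\alpha-1})$ are surjective.
\end{Prop}

\begin{proof}
We use induction on $n$, starting from the empty space $n=-1$. Let $H=\{y=0\}$ be a general hyperplane, and let $\rho$ be as in Lemma \ref{restrict}. Since $\rho$ maps $Z_i(\cF,W)$ into $Z_i(\cF_H,W_H)$, we have
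\begin{equation}\label{chain}
\dim Z_i(\cF,W)\le\dim\ker\rho+\dim Z_i(\cF_H,W_H)\le\binom ni h^0(\cF)+s_i(\cF_H)=s_i(\cF).
\end{equation}
This proves the inequality. If $\dim Z_i(\cF)=s_i(\cF)$, then the image of $\rho$ has dimension $s_i(\cF_H)\ge\dim Z_i(\cF_H)$. So $\rho$ is surjective and $\dim Z_i(\cF_H)=s_i(\cF_H)$, and the last assertion follows by induction.

It remains to prove the criterion for equality. If $i>n$, both sides vanish and \eqref{cond} is empty. So let $i\le n$.

Suppose that equality holds. By \eqref{chain}, equality holds for $(\cF_H,W_H)$, which gives \eqref{cond} for $\alpha<n$. Also $\ker\rho\subset\wedge^iV\otimes W$. Choose $0\ne\omega\in\wedge^iV'$. For every $f\in H^0(\cF)$, the cycle $\omega\otimes yf-y\wedge\partial(\omega\otimes f)$ lies in $\ker\rho$, so $yf\in W$. This is true for every general $y$, and such forms span $V$. Hence \eqref{cond} holds for $\alpha=n$ too.

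Conversely, assume \eqref{cond}. By induction $\dim Z_i(\cF_H,W_H)=s_i(\cF_H)\ge\dim Z_i(\cF_H)$, so
\begin{equation}\label{allW}
Z_i(\cF_H)=Z_i(\cF_H,W_H).
\end{equation}
By Lemma \ref{restrict}(b), $\rho$ is surjective, and therefore $\dim Z_i(\cF)=s_i(\cF)$. We must show that every $z\in Z_i(\cF)$ has coefficients in $W$.

Put $C=H^0(\cF(1))/W$, and let $\bar z\in\wedge^iV\otimes C$ be the class of $z$. Since $yH^0(\cF)\subset W$, the map $C\to H^0(\cF_H(1))/W_H$ is injective. So \eqref{allW} shows that $\bar z$ maps to zero in $\wedge^i(V/ky)\otimes C$, and hence $y\wedge\bar z=0$. But $\bar z$ does not depend on $y$. Thus $y\wedge\bar z=0$ for all general $y$, and by linearity for all $y\in V$. As $i<\dim V$, this forces $\bar z=0$.
\end{proof}

Taking $\cF=\cI_X(d-1)$ and $W=(I_X)_d$, we obtain
\begin{equation}\label{Lmax}
X\text{ satisfies }\LP(d,i)\iff\dim Z_i(\cI_X(d-1))=s_i(\cI_X(d-1)).
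\end{equation}

Next we show that a maximal number of cycles allows regularity to ascend from a linear section. Fix $i$, and let $Q(\cF)\subset H^0(\cF(1))$ be the span of the coefficients of all cycles in $Z_i(\cF)$. Looking at the boundaries $\partial(\omega\otimes f)$, where $\omega$ is a wedge of $i+1$ linear forms, we see that
\begin{equation}\label{Q1}
V\cdot H^0(\cF_\alpha)\subset Q(\cF_\alpha)\quad\text{for }\alpha\ge i.
\end{equation}
If $\dim Z_i(\cF)=s_i(\cF)$, the last assertion of Proposition \ref{key} gives
\begin{equation}\label{Q2}
Q(\cF_{\alpha-1})\subset Q(\cF_\alpha)|_{\Lambda^{\alpha-1}}\quad\text{for all }\alpha.
\end{equation}

\begin{Lem}\label{ascend}
Let $0\le i<n$ and $\dim Z_i(\cF)=s_i(\cF)$. Suppose that $\cF_i$ is $1$-regular and that $Q(\cF_{i+1})|_{\Lambda^i}=H^0(\cF_i(1))$. Then $\cF$ is $1$-regular.
\end{Lem}

\begin{proof}
Let $i<\alpha\le n$. Assume that $\cF_{\alpha-1}$ is $1$-regular and that $Q(\cF_\alpha)$ maps onto $H^0(\cF_{\alpha-1}(1))$; this is given for $\alpha=i+1$. Then $\cF_\alpha$ is $1$-regular by Lemma \ref{mumford}(a). By \eqref{Q1}, $Q(\cF_\alpha)$ contains the kernel of $H^0(\cF_\alpha(1))\to H^0(\cF_{\alpha-1}(1))$, so $Q(\cF_\alpha)=H^0(\cF_\alpha(1))$. If $\alpha<n$, then \eqref{Q2} shows that the assumption holds for $\alpha+1$.
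\end{proof}

\begin{Thm}[First strand of an arbitrary scheme]\label{strand}
Let $X\subset\PP^n$ be a closed subscheme of codimension $e$, and let $d\ge1$ and $0\le i\le n$.
\begin{itemize}
\item[(a)] If $(I_X)_{d-1}=0$, then
\[\beta_{i+1,d-1}(X)\le\sum_{\alpha=i}^n\binom\alpha i h^0(\cI_{X_\alpha}(d-1)),\]
with equality if and only if $X$ satisfies $\LP(d,i)$.
\item[(b)] If $i<e$, then $X$ satisfies $\LP(d,i)$ if and only if $X$ is $d$-regular.
\end{itemize}
\end{Thm}

\begin{proof}
Part (a) follows from Lemma \ref{betti}, Proposition \ref{key} and \eqref{Lmax}.

If $X$ is $d$-regular, then $(I_X)_d|_{\Lambda^\alpha}=H^0(\cI_{X_\alpha}(d))$ for all $\alpha$ by Lemma \ref{mumford}(a), so $\LP(d,0)$ holds. Conversely, assume $\LP(d,i)$ with $i<e$, and put $\cF=\cI_X(d-1)$. Since $X_i=\emptyset$, the sheaf $\cF_i=\cO_{\Lambda^i}(d-1)$ is $1$-regular. By \eqref{Q1} and \eqref{Q2},
\[H^0(\cF_i(1))=V\cdot H^0(\cF_i)\subset Q(\cF_{i+1})|_{\Lambda^i}.\]
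So Lemma \ref{ascend} applies, and $X$ is $d$-regular.
\end{proof}

\begin{Remk}
Let $d=\ell+1$ and $p=i+1$. Under $\ND(\ell)$, only the empty sections contribute to the sum in (a). It becomes
\[\sum_{\alpha=p-1}^{e-1}\binom{\alpha}{p-1}\binom{\alpha+\ell}{\ell}=\binom{p+\ell-1}{\ell}\binom{e+\ell}{p+\ell},\]
which is the bound of \cite[Theorem 1.1]{AHK} and \cite[Theorem 1.1]{HKLP}. Both papers note that this bound fails for the projected Veronese surface in $\PP^4$, which does not have $\ND(2)$. For that surface the numbers $h^0(\cI_{X_\alpha}(2))$ are $1,3,2,1,0$, and Theorem \ref{strand} gives its exact Betti numbers $7,10,5,1$.
\end{Remk}

We now turn to the geometry of $\LP(2,i)$ for $i\ge e$.

\begin{Def}
Let $e\le i\le n$. A nonempty algebraic set $T\subset\PP^n$ is \emph{$i$-spanning} if all its components have dimension at least $n-i$ and $\spn{T_i}=\spn T\cap\Lambda^i$. The \emph{$i$-th linear hull} of $X$ is the scheme-theoretic union
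\[\widehat X^{(i)}=X\cup\bigcup_T\spn T,\]
where $T$ runs over the $i$-spanning unions of irreducible components of $X_{\mathrm{red}}$.
\end{Def}

\begin{Lem}\label{concave}
Let $i<n$, and let $T$ be a nonempty algebraic set whose components have dimension at least $n-i$. Put $\sigma_\alpha=\dim\spn{T_\alpha}$. Then $T$ is $i$-spanning if and only if $\sigma_{i+1}-\sigma_i=1$. In that case $\spn{T_\alpha}=\spn T\cap\Lambda^\alpha$ for all $\alpha\ge i$.
\end{Lem}

\begin{proof}
For $\alpha\ge i$, the space $\spn T\cap\Lambda^\alpha$ contains $\spn{T_\alpha}$ and has dimension $\sigma_n-(n-\alpha)$. So it suffices to prove
\[\sigma_{i+1}-\sigma_i\ge\sigma_{i+2}-\sigma_{i+1}\ge\dots\ge\sigma_n-\sigma_{n-1}\ge1.\]
The last inequality holds because $T\not\subset\Lambda^{n-1}$.

Let $i<\alpha<n$, and take two general hyperplanes $H,H'$ of $\Lambda^{\alpha+1}$. Every component $D$ of $T_{\alpha+1}$ has positive dimension, so $\spn{D\cap H}$ and $\spn{D\cap H'}$ are distinct hyperplanes of $\spn D$. Therefore $\spn{T\cap H}$ and $\spn{T\cap H'}$ together span $\spn{T_{\alpha+1}}$. Both have dimension $\sigma_\alpha$, and their intersection contains $\spn{T\cap H\cap H'}$. Hence $\sigma_{\alpha+1}+\sigma_{\alpha-1}\le2\sigma_\alpha$.
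\end{proof}

In particular, a union of top-dimensional components of $X_{\mathrm{red}}$ is $e$-spanning exactly when it has $\ND(1)$ in its span. So $\widehat X^{(e)}$ is the linear hull $\widehat X$ of the introduction.

\begin{Prop}\label{hull}
Let $e\le i\le n$ and $Y=\widehat X^{(i)}$. Then $\spn{Y_\alpha}=\spn{X_\alpha}$ for $\alpha\ge i$, and $Z_j(\cI_Y(1))=Z_j(\cI_X(1))$ for $j\ge i$. Consequently $\beta_{p,1}(X)=\beta_{p,1}(Y)$ for all $p>i$.
\end{Prop}

\begin{proof}
Let $T\subset X$ be $i$-spanning and $\alpha\ge i$. By Lemma \ref{concave} (or trivially, if $i=n$), we have $\spn T\cap\Lambda^\alpha=\spn{T_\alpha}\subset\spn{X_\alpha}$. This gives the first assertion.

It also shows that the sheaf $\mathcal G=(\cI_T/\cI_{\spn T})(1)$ has $H^0(\mathcal G_\alpha)=0$ for $\alpha\ge i$. So $Z_j(\mathcal G)=0$ for $j\ge i$, by Proposition \ref{key}. The natural map $\cI_X(1)\to\mathcal G$ therefore kills every cycle in $Z_j(\cI_X(1))$. In other words, the coefficients of these cycles vanish on $\spn T$. This proves the second assertion. The last follows from Lemma \ref{betti}, since $(I_X)_1=(I_Y)_1$.
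\end{proof}

\begin{Thm}[Geometric form of the lifting property]\label{geom}
Let $X\subset\PP^n$ be a closed subscheme of codimension $e$, let $e\le i\le n$, and suppose that $X_i$ is reduced. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ satisfies $\LP(2,i)$;
\item[(ii)] $\widehat X^{(i)}$ is $2$-regular;
\item[(iii)] there is a $2$-regular scheme $Y\supset X$ with $\spn{Y_\alpha}=\spn{X_\alpha}$ for all $\alpha\ge i$.
\end{itemize}
\end{Thm}

\begin{proof}
Proposition \ref{hull} gives (ii)$\Rightarrow$(iii). If (iii) holds, then for $\alpha\ge i$ Lemma \ref{mumford}(a) gives
\[V\cdot H^0(\cI_{X_\alpha}(1))\subset H^0(\cI_{Y_\alpha}(2))=(I_Y)_2|_{\Lambda^\alpha}\subset(I_X)_2|_{\Lambda^\alpha},\]
which is (i).

Now assume (i), and put $Y=\widehat X^{(i)}$. If $i=n$, then $Y=\spn X$ is $2$-regular, so let $i<n$. Let $X'$ be the reduced union of the components of $X$ of dimension at least $n-i$. We work in $\Lambda^{i+1}$, with the hyperplane $H=\Lambda^i=\{y=0\}$ and the algebraic set $P=X'_{i+1}$. All components of $P$ have positive dimension. Since $X_i$ is reduced, $P\cap H=X_i$ as schemes. Write
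\[P=P_1\sqcup\dots\sqcup P_m,\]
where the $P_a$ are nonempty closed subsets with independent spans and $m$ is as large as possible. Put $N=\spn{P_1}\sqcup\dots\sqcup\spn{P_m}$. This is a $2$-regular algebraic set.

\smallskip
\emph{Step 1: $\spn{P_a\cap H}=\spn{P_a}\cap H$ for every $a$.}
Let $\ell$ be a linear form vanishing on $P_a\cap H$. By independence, we may arrange that $\ell$ vanishes on every $P_b$ with $b\ne a$, without changing it on $\spn{P_a}$. Then $\ell$ vanishes on the scheme $P\cap H=X_i$. So $\ell|_P=fy$ for some $f\in H^0(\cO_P)$, and $f$ is locally constant because $P$ is reduced.

Let $x$ be any linear form. By (i), there are $q\in(I_X)_2$ and a linear form $x'$ with $x\ell=q+yx'$ on $\Lambda^{i+1}$. Restricting to $P$ and cancelling $y$, we get $fx=x'$ on $P$. So multiplication by $f$ preserves the space of restrictions of linear forms to $P$. The same is then true of the characteristic function of each level set of $f$, since it is a polynomial in $f$. This means that the level sets of $f$ have independent spans. By the maximality of $m$, $f$ is constant on $P_a$. Hence $\ell$ is a multiple of $y$ on $\spn{P_a}$, as required.

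\smallskip
\emph{Step 2: $Y_{i+1}=X_{i+1}\cup N$ and $Y_i=N\cap H$.}
Each component of $X'$ meets $\Lambda^{i+1}$ in an irreducible set. So each $P_a$ equals $T_{i+1}$ for some union $T$ of components of $X'$. By Step 1 and Lemma \ref{concave}, $T$ is $i$-spanning and $\spn T\cap\Lambda^{i+1}=\spn{P_a}$.

Conversely, let $T$ be any $i$-spanning union of components, and suppose that $T_{i+1}$ meets exactly $t$ of the sets $P_a$. Then $\spn{T_{i+1}}$ is the join of the $t$ independent spaces $\spn{T_{i+1}\cap P_a}$, none of which lies in $H$. The set $T_i$ lies in the join of their sections by $H$. So $1=\dim\spn{T_{i+1}}-\dim\spn{T_i}\ge t$, and $\spn T\cap\Lambda^{i+1}=\spn{T_{i+1}}\subset N$. This proves the first equality. The second follows because $X_i\subset N\cap H$.

\smallskip
\emph{Step 3: $Q(\cI_N(1))=H^0(\cI_N(2))$ on $\Lambda^{i+1}$.}
Choose the $i+2$ coordinates of $\Lambda^{i+1}$ so that each $\spn{P_a}$ is a coordinate subspace. Then $H^0(\cI_N(2))$ is spanned by two kinds of monomials. The first are multiples of a coordinate vanishing on $N$; they lie in $Q(\cI_N(1))$ as in \eqref{Q1}. The second are products $uv$ where, for some $a$, the coordinate $u$ does not vanish identically on $\spn{P_a}$ and $v$ does.

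For fixed $a$, let $\omega$ be the wedge of all such $u$, and let $\omega'$ be the wedge of all such $v$. As in the Green--Lazarsfeld construction \cite[Appendix]{G}, the product $\partial\omega\wedge\partial\omega'$ in the Koszul algebra is a cycle of homological degree $i$. Its coefficients are the monomials $\pm uv$, all of which vanish on $N$. So these lie in $Q(\cI_N(1))$ too.

\smallskip
\emph{Step 4: $Y$ is $2$-regular.}
Put $\cF=\cI_Y(1)$. By \eqref{Lmax} and Proposition \ref{hull}, $\dim Z_i(\cF)=s_i(\cF)$. By Step 2, $\cF_{i+1}\subset\cI_N(1)$, and both sheaves restrict on $H$ to $\cF_i$. Since $N$ is $2$-regular, Lemma \ref{mumford}(a) shows that $\cF_i$ is $1$-regular and $H^0(\cF_i(1))=H^0(\cI_N(2))|_H$.

Let $z\in Z_i(\cI_N(1))$. By Proposition \ref{key}, some $z'\in Z_i(\cF_{i+1})$ has the same image as $z$ in $Z_i(\cF_i)$. By Lemma \ref{restrict}(a), the coefficients of $z-z'$ lie in $V\cdot H^0(\cI_N(1))$. Together with Step 3, this gives
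\[H^0(\cI_N(2))=Q(\cF_{i+1})+V\cdot H^0(\cI_N(1)).\]
Restrict this equality to $H$. The second summand maps into $V\cdot H^0(\cF_i)$, which lies in $Q(\cF_{i+1})|_H$ by \eqref{Q1} and \eqref{Q2}. Hence $H^0(\cF_i(1))=Q(\cF_{i+1})|_H$. By Lemma \ref{ascend}, $\cF$ is $1$-regular, which is (ii).
\end{proof}

\section{Normality of general linear sections and tailing Betti numbers}\label{sec_main}

The main theorem comes from applying Proposition \ref{key} to the three sheaves in the sequence $0\to\cI_X\to\cO_{\PP^n}\to\cO_X\to0$.

\begin{Thm}\label{main}
Let $X\subset\PP^n$ be a closed subscheme of codimension $e$, and let $d\ge1$ and $0\le i\le n$. Then
\[\beta_{i,d}(X)\le\sum_{\alpha=i}^n\binom{\alpha}{i}\,h^1(\cI_{X_\alpha}(d-1)),\]
with equality if and only if $X$ satisfies $\LP(d,i)$ and $\BP(d,i)$. Moreover:
\begin{itemize}
\item[(a)] equality for one $i$ implies equality for all larger $i$;
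\item[(b)] for $i=e$, equality holds if and only if $X$ is $(d+1)$-regular and satisfies $\LP(d,e)$;
\item[(c)] for $i<e$, equality holds if and only if $X$ is $d$-regular, in which case both sides vanish.
\end{itemize}
\end{Thm}

\begin{proof}
Put $A=R/I_X$. For $t\ge0$ there are exact sequences
\begin{equation}\label{four}
0\to H^0(\cI_{X_\alpha}(t))\to H^0(\cO_{\Lambda^\alpha}(t))\to H^0(\cO_{X_\alpha}(t))\to H^1(\cI_{X_\alpha}(t))\to0,
\end{equation}
compatible with multiplication by linear forms. So the sum in the theorem equals
\[s_i(\cO_X(d-1))-s_i(\cO_{\PP^n}(d-1))+s_i(\cI_X(d-1)).\]
The pair $(\cO_{\PP^n}(d-1),R_d)$ satisfies \eqref{cond}, so $\dim Z_i(\cO_{\PP^n}(d-1))=s_i(\cO_{\PP^n}(d-1))$. Lemma \ref{betti} now gives
\begin{equation}\label{defect}
\begin{split}
\sum_{\alpha=i}^n\binom\alpha i h^1(\cI_{X_\alpha}(d-1))-\beta_{i,d}(X)
={}&\big[s_i(\cI_X(d-1))-\dim Z_i(\cI_X(d-1))\big]\\
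&+\big[s_i(\cO_X(d-1))-\dim Z_i(\cO_X(d-1),A_d)\big].
\end{split}
\end{equation}
By Proposition \ref{key}, both brackets are nonnegative. The first vanishes exactly under $\LP(d,i)$. The second vanishes exactly when $V\cdot H^0(\cO_{X_\alpha}(d-1))$ lies in the image of $R_d$ for all $\alpha\ge i$. By \eqref{four}, this is $\BP(d,i)$. We have proved the inequality and the criterion, and (a) follows from Definition \ref{def_LB}.

For (b), we show that $\BP(d,e)$ is equivalent to $(d+1)$-regularity. If $X$ is $(d+1)$-regular, then so is every $X_\alpha$. Thus $H^1(\cI_{X_\alpha}(d))=0$, and even $\BP(d,0)$ holds.

Conversely, assume $\BP(d,e)$. The empty scheme $X_{e-1}$ is $(d+1)$-regular. Suppose that $X_{\alpha-1}$ is $(d+1)$-regular for some $\alpha\ge e$, and let $y$ be the equation of $\Lambda^{\alpha-1}$. By Lemma \ref{mumford}(b), $H^j(\cI_{X_\alpha}(d+1-j))=0$ for $j\ge2$, and
\[y:H^1(\cI_{X_\alpha}(d-1))\to H^1(\cI_{X_\alpha}(d))\]
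is surjective. This map is zero by $\BP(d,e)$, so $X_\alpha$ is $(d+1)$-regular. By induction, so is $X$.

For (c), equality implies $\LP(d,i)$, and hence $d$-regularity by Theorem \ref{strand}(b). If $X$ is $d$-regular, then all $h^1(\cI_{X_\alpha}(d-1))$ vanish, so both sides are zero.
\end{proof}

Since $\ND(d-1)$ implies $\LP(d,e)$, we obtain the formula of Ahn and Han in every degree, together with its converse.

\begin{Coro}
Suppose that $X$ has $\ND(d-1)$ property. Then $X$ is $(d+1)$-regular if and only if \eqref{bound} is an equality for $i=e$, and in that case it is an equality for all $i\ge e$. In particular, a nondegenerate irreducible variety is $3$-regular if and only if
\[\beta_{e,2}(X)=\sum_{\alpha=e}^n\binom\alpha e h^1(\cI_{X_\alpha}(1)).\]
\end{Coro}

\begin{Coro}[Schemes satisfying the tailing formula]\label{classif}
Suppose that the top-dimensional components of $X$ are generically reduced. The following are equivalent:
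\begin{itemize}
\item[(i)] \eqref{AH} holds for $i=e$;
\item[(ii)] \eqref{AH} holds for all $i\ge e$;
\item[(iii)] $X$ is $3$-regular and $\widehat X$ is $2$-regular.
\end{itemize}
If $X$ is an equidimensional algebraic set, they are also equivalent to:
\begin{itemize}
\item[(iv)] $X$ is $3$-regular and $X=X^1\cup\dots\cup X^m$, where each $X^a$ is a union of components with $\ND(1)$ in its span, and $\spn{X^1},\dots,\spn{X^m}$ is linearly joined.
\end{itemize}
\end{Coro}

\begin{proof}
The hypothesis implies that $X_e$ is reduced. So (i), (ii) and (iii) are equivalent by Theorems \ref{main} and \ref{geom}.

Let $X$ be an equidimensional algebraic set. Every component of $X$ is $e$-spanning, so $\widehat X$ is a union of linear spaces. Its components have the form $\spn T$ with $T$ an $e$-spanning union of components of $X$. If (iii) holds, order them into a linearly joined sequence $L_1,\dots,L_m$, and let $X^a$ be the union of the components of $X$ lying in $L_a$. Then $X^a$ contains an $e$-spanning set with span $L_a$, so $X^a$ has $\ND(1)$ in $L_a$. This gives (iv).

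If (iv) holds, then $Y=\bigcup_a\spn{X^a}$ satisfies condition (iii) of Theorem \ref{geom}. So $\widehat X$ is $2$-regular.
\end{proof}

When the lifting property fails, the error in the formula comes entirely from the first strand.

\begin{Coro}\label{exact}
Suppose that $X$ is $(d+1)$-regular and $(I_X)_{d-1}=0$. Then, for all $0\le i\le n$,
\[\beta_{i,d}(X)=\beta_{i+1,d-1}(X)+\sum_{\alpha=i}^n\binom\alpha i\Big(h^1(\cI_{X_\alpha}(d-1))-h^0(\cI_{X_\alpha}(d-1))\Big).\]
For $d=2$ and $i\ge e$, the first term on the right equals $\beta_{i+1,1}(\widehat X)$.
\end{Coro}

\begin{proof}
The second bracket in \eqref{defect} vanishes, because $\BP(d,0)$ holds. Now use Lemma \ref{betti} and Proposition \ref{hull}.
\end{proof}

We conclude with examples. The first explains the one found by Ahn and Han.

\begin{Ex}
The scheme $X\subset\PP^3$ of \cite[Example 3.4(b)]{AH} consists of three coplanar lines and an embedded point:
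\[I_X=(x_0,x_2)\cap(x_1,x_2)\cap(x_0-x_1,x_2)\cap(x_0,x_1,x_2)^2.\]
It is $3$-regular and does not have $\ND(1)$. Its linear hull is defined by $I_X\cap(x_2)=x_2\cdot(x_0,x_1,x_2)$, which is $2$-regular. So \eqref{AH} holds by Corollary \ref{classif}.
\end{Ex}

\begin{Ex}[No formula without $\ND(1)$]\label{ex_lines}
Let $3\le s\le m$ and $n=2m-2$. Take two-dimensional vector spaces $U_1,\dots,U_m$ and nonzero vectors $u_j\in U_j$ for $j\le s$. The $U_j$ give $m$ disjoint lines in the space $\PP^n$ of one-dimensional subspaces of
\[(U_1\oplus\dots\oplus U_m)/k(u_1+\dots+u_s).\]
Let $X$ be their union, so that $e=n-1$. A general hyperplane misses the points $[u_j]$, so $X_{n-1}$ consists of $m$ independent points and is $2$-regular. We have
\[h^1(\cI_X(1))=1,\qquad h^1(\cI_{X_{n-1}}(1))=0,\qquad h^0(\cI_{X_{n-1}}(1))=m-2.\]
By Lemma \ref{mumford}(b), the map $y:H^1(\cI_X(1))\to H^1(\cI_X(2))$ is surjective. If it were injective, all quadrics through $X_{n-1}$ would lift and $X$ would be $2$-regular, which it is not. Hence $H^1(\cI_X(2))=0$ and $X$ is $3$-regular. It follows that all the numbers $h^j(\cI_{X_\alpha}(t))$ are independent of $s$.

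By Lemma \ref{restrict}(a), the cycles in $Z_{n-1}(\cI_{X_{n-1}}(1))$ are the elements $\partial(\omega\otimes\ell)$, where $\omega$ is the wedge of the coordinates of $\Lambda^{n-1}$ and $\ell\in H^0(\cI_{X_{n-1}}(1))$. By Lemmas \ref{restrict} and \ref{betti}, $\beta_{n,1}(X)$ is therefore the dimension of the space of those $\ell$ with $V\ell\subset(I_X)_2|_{\Lambda^{n-1}}$.

Extend such an $\ell$ to $\PP^n$ and write $\ell|_X=fy$, as in Step 1 of the proof of Theorem \ref{geom}. This identifies the space with $\{f\in H^0(\cO_X):fV\subset V\}/k$. A function $f=(f_1,\dots,f_m)$ satisfies $fV\subset V$ if and only if $\sum_{j\le s}f_ju_j$ is a multiple of $\sum_{j\le s}u_j$, that is, $f_1=\dots=f_s$. So $\beta_{n,1}(X)=m-s$, and Corollary \ref{exact} gives
\[\beta_{e,2}(X)=(m-s)-(m-2)+n=n+2-s.\]
This depends on $s$, and it is always smaller than the value $n$ predicted by \eqref{AH}. The case $m=s=3$ is that of three general lines in $\PP^4$, where $\beta_{3,2}=3$ instead of $4$.
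\end{Ex}

\begin{Ex}[No formula without $3$-regularity]\label{ex_points}
Let $X\subset\PP^2$ be defined by the maximal minors of a general $2\times3$ matrix with one row of linear forms and one row of quadrics. Let $X'$ consist of four points on a line and three noncollinear points off it. Both schemes have $\ND(1)$ and Hilbert function $1,3,6,7,7,\dots$, so their cohomology dimensions agree. The Hilbert--Burch resolution gives $\beta_{2,2}(X)=1$. The cubics through $X'$ are the products of the line with the conics through the three points, so $\beta_{2,2}(X')=2$.
\end{Ex}

\begin{Ex}[Cancellation beyond the codimension]\label{ex_gin}
Assume $\operatorname{char}k=0$, and let $r\ge3$, $m\ge4$ and $n=mr-1$. Let $X\subset\PP^n$ be a cycle of $m$ coordinate $r$-planes spanning $\PP^n$, in which cyclically consecutive planes meet in one point and the other pairs are disjoint. So $X$ is reduced, connected and equidimensional, with $e=n-r$.

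In the corresponding simplicial complex, every induced subcomplex is homotopy equivalent to a graph. The complex is connected, and stays connected when any one vertex is deleted. By Hochster's formula \cite{Ho}, $X$ is $3$-regular, $R/I_X$ has depth at least $2$, and $\beta_{n-1,1}(X)=0$.

The section $X_{n-1}$ consists of $m$ disjoint $(r-1)$-planes spanning $\Lambda^{n-1}$, so $h^1(\cI_{X_{n-1}}(1))=mr-n=1$. Since $H^1(\cI_X(1))=0$, the space $(I_X)_2|_{\Lambda^{n-2}}$ has codimension at most one in $H^0(\cI_{X_{n-2}}(2))$. On the other hand,
\[h^0(\cI_{X_{n-2}}(1))\ge(n-1)-m(r-1)=m-2\ge2.\]
So $(I_X)_2|_{\Lambda^{n-2}}$ contains a nonzero multiple of the equation of $\Lambda^{n-3}$. Its dimension is therefore larger than that of $(I_X)_2|_{\Lambda^{n-3}}$.

For the reverse lexicographic order, $\dim(I_X)_2|_{\Lambda^\alpha}$ is the number of quadratic monomials of $\Gin(I_X)$ in the variables $x_0,\dots,x_\alpha$ (see \cite{BS}). Hence $\Gin(I_X)$ has a quadratic minimal generator whose last variable is $x_{n-2}$. The Eliahou--Kervaire resolution \cite{EK} gives
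\[\beta_{n-1,1}(R/\Gin(I_X))>0=\beta_{n-1,1}(X).\]
So there is a cancellation between the homological degrees $n-1$ and $n-2$. These exceed $e$ by $r-1$ and $r-2$, which disproves the suspicion in \cite[Remark 3.5]{AH}.
\end{Ex}

\begin{Ex}[Reducedness is needed in Theorem \ref{geom}]\label{ex_ribbon}
Let $S=k[t_0,\dots,t_3]$, and let $D\subset\PP^3$ be the curve defined by the maximal minors of a general $3\times4$ matrix of linear forms. Its canonical module $M=\bigoplus_tH^0(\omega_D(t))$ has the resolution
\[0\to S(-4)\to S(-1)^4\to S^3\to M\to0.\]
Give $A=(S/I_D)\oplus M$ the ring structure with $M^2=0$. Then $\dim A_1=12$ and $A_1$ generates $A$ in positive degrees, so $X=\operatorname{Proj}A$ is a double curve in $\PP^{11}$. We have $H^0(\cO_X(t))=A_t$ and
\[H^1(\cO_X(1))=H^1(\cO_D(1))\oplus H^1(\omega_D(1))=0.\]
Thus $X$ is $3$-regular and $H^1(\cI_X(1))=0$. All quadrics through $X_{10}$ lift, so $X$ satisfies $\LP(2,10)$ and hence \eqref{AH}.

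Suppose that $Y\supset X$ is $2$-regular with $\spn{Y_{10}}=\spn{X_{10}}$, and put $B=\bigoplus_{t\ge0}H^0(\cO_Y(t))$. Then $B_1=V=A_1$, and $B_1$ generates $B$ in positive degrees. Let $y$ be the equation of $\Lambda^{10}$. The linear forms on $\PP^{11}$ vanishing on $Y_{10}$ and on $X_{10}$ are $yB_0$ and $yA_0$ respectively, so $B_0\to A_0$ is an isomorphism.

Since $M$ is linearly presented, $\operatorname{Sym}_{A_0}(A_1)=S\oplus M$. We obtain surjections $S\oplus M\to B\to A$, so $B=(S/J)\oplus M$ for some ideal $J\subset I_D$. Then $H^2(\cI_Y)=H^1(\cO_Y)$ contains $H^1(\omega_D)\ne0$, contradicting $2$-regularity. So no such $Y$ exists. In particular, $\widehat X$ is not $2$-regular.
\end{Ex}

\begin{thebibliography}{HKLP}

\bibitem[AH]{AH} J. Ahn and K. Han, \emph{Linear normality of general linear sections and some graded Betti numbers of 3-regular projective schemes}, arXiv:1404.1757.

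\bibitem[AHK]{AHK} J. Ahn, K. Han and S. Kwak, \emph{On the first non-trivial strand of syzygies of projective schemes and condition $\mathrm{ND}(\ell)$}, arXiv:2011.06785.

\bibitem[BS]{BS} D. Bayer and M. Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.

\bibitem[CD]{CD} G. Caviglia and A. De Stefani, \emph{Quadratic linear strands of prime ideals}, arXiv:2605.09143.

\bibitem[CHH]{CHH} A. Conca, J. Herzog and T. Hibi, \emph{Rigid resolutions and big Betti numbers}, Comment. Math. Helv. \textbf{79} (2004), 826--839.

\bibitem[EGHP]{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Small schemes and varieties of minimal degree}, Amer. J. Math. \textbf{128} (2006), 1363--1389.

\bibitem[EK]{EK} S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem[G]{G} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, with an appendix by M. Green and R. Lazarsfeld, J. Differential Geom. \textbf{19} (1984), 125--171.

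\bibitem[HKLP]{HKLP} D. Ha, M. Kwon, J. Lee and J. Park, \emph{Upper bounds for graded Betti numbers of projective schemes in the first nontrivial strand}, arXiv:2507.17231.

\bibitem[Ho]{Ho} M. Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in: Ring Theory II, Dekker, 1977, 171--223.

\bibitem[J]{J} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Mum]{Mum} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton Univ. Press, 1966.

\bibitem[MS]{MS} S. Murai and P. Singla, \emph{Rigidity of linear strands and generic initial ideals}, Nagoya Math. J. \textbf{190} (2008), 35--61.

\bibitem[NP]{NP} U. Nagel and Y. Pitteloud, \emph{On graded Betti numbers and geometrical properties of projective varieties}, Manuscripta Math. \textbf{84} (1994), 291--314.

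\end{thebibliography}

\end{document}
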